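\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\pos}{pos}

\title{Sharp connectivity conditions for removable spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A 1969 theorem of Halin finds one edge whose deletion keeps a graph $k$-connected, and recent work extends it to matchings, trees and forests whose size is bounded in terms of the minimum degree. At the other end of the scale is Kriesell's conjecture, proved by Garamv\"olgyi, Jord\'an, Kir\'aly, and Vill\'anyi: every graph $G$ of sufficiently large vertex-connectivity has a \emph{spanning} tree $T$ such that $G-E(T)$ is $k$-connected. We show that almost none of this vertex-connectivity is needed. For every $k$, such a tree exists in every $(k+2)$-connected graph of sufficiently large edge-connectivity, and $k+2$ cannot be replaced by $k+1$ for any $k\ge4$. We also determine two related thresholds exactly. In a graph of large minimum degree, connectivity $k+1$ allows every vertex to lose an edge simultaneously. For an arbitrary matroid on $E(G)$ with many disjoint bases, connectivity $2k+1$ allows a base to be deleted. The proofs avoid rigidity theory and combine an exchange argument with an analysis of nested cuts.
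\end{abstract}

\section{Introduction}

Throughout, graphs are finite and have neither loops nor parallel edges. We write $\delta(G)$ for the minimum degree of a graph $G$, and $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$. A set $F\subseteq E(G)$ is \emph{$k$-removable} if the spanning subgraph $G-F$ is $k$-connected, and a subgraph is $k$-removable if its edge set is. The subject begins with the following result.

\begin{theorem}[Halin \cite{halin}]\label{thm:halin}
If $G$ is $k$-connected and $\delta(G)\ge k+1$, then some edge of $G$ is $k$-removable.
\end{theorem}

It is natural to ask how much more than one edge can be removed. For matchings, this was studied by Li, Zhou, Fujita, and Mao \cite{lzfm} and by Chu, Kim, and Park \cite{ckp}. Chu \cite{chu} then showed that $\delta(G)\ge\max\{k+1,2m-1\}$ forces a $k$-removable matching of size $m$ in a $k$-connected graph. Clay and Jord\'an \cite{cj} proved Hasunuma's conjecture that $\delta(G)\ge k+m-1$ forces a $k$-removable copy of each tree of order $m$, and Liu and Ning \cite{ln} extended this to forests.

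In all these results the removed subgraph has size bounded in terms of $\delta(G)$. The basic question about removing a \emph{spanning} subgraph was posed in 2003.

\begin{conjecture}[Kriesell, see {\cite[Problem 444]{mnw}}]\label{conj:kriesell}
For every $k\ge1$ there is a least integer $f(k)$ such that every $f(k)$-connected graph has a $k$-removable spanning tree.
\end{conjecture}

The conjecture was settled some twenty years later by means of rigidity matroids.

\begin{theorem}[Garamv\"olgyi, Jord\'an, Kir\'aly, and Vill\'anyi \cite{gjkv}]
For every $k\ge1$, we have $f(k)\le k^2+3k+5$.
\end{theorem}

Bai, Bang-Jensen, and Yan \cite{bby} showed that connectivity $k(k+1)+2t$ suffices to remove $t$ edge-disjoint spanning trees. Both results leave behind a graph that is rigid in $\mathbb R^k$, and for this quadratic vertex-connectivity is necessary.

More is known if the remaining graph only has to be $k$-\emph{edge}-connected. Edge-connectivity $2k+2$ suffices by the tree packing theorem of Nash-Williams and Tutte. Klein, Olver, and Yeoh \cite{koy} lowered this to $k+o(k)$, and the strong thin tree theorem announced in \cite{thin} gives $k+O(1)$. These statements do not control vertex cuts.

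Our main result shows that, once small edge cuts are excluded, a spanning tree costs only two units of vertex-connectivity. So does any fixed number of spanning trees.

\begin{theorem}\label{thm:main}
For every $k\ge1$ there is an integer $g(k)=2^{O(k\log (k+1))}$ with the following property. For every $t\ge1$, every $(k+2)$-connected and $t\,g(k)$-edge-connected graph has $t$ edge-disjoint spanning trees whose union is $k$-removable.
\end{theorem}

Theorem~\ref{thm:main} contains Conjecture~\ref{conj:kriesell}. The value $k+2$ is best possible for every $k\ge4$, even for $t=1$ and however large $g(k)$ is taken. If the removed subgraph need not be connected, then $k+1$ suffices together with a minimum degree condition. This is a version of Theorem~\ref{thm:halin} that holds at all vertices at once.

\begin{theorem}\label{thm:degree}
For $k,t\ge1$, every $(k+1)$-connected graph $G$ with $\delta(G)\ge400k^2t$ has a $k$-removable spanning subgraph of minimum degree at least $t$.
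\end{theorem}

For bases of an arbitrary matroid, the threshold doubles.

\begin{theorem}\label{thm:matroid}
Let $K\ge2k+1$, let $G$ be $K$-connected, and let $M$ be a matroid on $E(G)$ with at least $24k^2/(K-2k)+2$ disjoint bases. Then some base of $M$ is $k$-removable.
\end{theorem}

The values $k+1$ and $2k+1$ are best possible for every $k$. The last theorem also has a quantitative consequence for spanning trees.

\begin{corollary}\label{cor}
A graph has a $k$-removable spanning tree if it is $(2k+1)$-connected and $(48k^2+4)$-edge-connected, or if it is $10k$-connected.
\end{corollary}

\begin{proof}
Every $2s$-edge-connected graph has $s$ edge-disjoint spanning trees. Apply Theorem~\ref{thm:matroid} to the cycle matroid with $K=2k+1$ and $K=10k$, respectively.
\end{proof}

The second part is a by-product, and we make no priority claim for a linear bound on $f(k)$; see \cite{node} for other very recent work on preserving vertex-connectivity. Our contribution is the three exact thresholds.

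Section~\ref{sec:witness} shows how to arrange witnesses for many edges into a nested family. Section~\ref{sec:bases} gives an exchange lemma and deduces Theorems~\ref{thm:degree} and~\ref{thm:matroid}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. The examples showing sharpness are in Section~\ref{sec:concluding}.

\section{Cuts and witnesses}\label{sec:witness}

Let $H$ be a graph on a vertex set $V$, and let $x\colon V\to\{-1,0,1\}$. An edge $uv$ \emph{crosses} $x$ if $x(u)x(v)=-1$. The \emph{order} $|x|_H$ is the number of zeros of $x$ plus the number of edges of $H$ crossing $x$. We call $x$ a \emph{cut} if it takes both values $1$ and $-1$, and we call $x^{-1}(1)$ its \emph{positive side}. By Menger's theorem, a graph on more than $k$ vertices is $k$-connected if and only if all its cuts have order at least $k$.

Maps are compared pointwise, and $\wedge$ and $\vee$ denote pointwise minimum and maximum. We have $|{-x}|_H=|x|_H$ and
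\begin{equation}\label{eq:sub}
|x\wedge y|_H+|x\vee y|_H\le |x|_H+|y|_H .
\end{equation}
Indeed, each vertex contributes equally to both sides, and for each ordered pair $(u,v)$ the indicator of ``$x(u)=1$ and $x(v)=-1$'' is submodular.

For cuts $x\le y$, put
\[
Z(x,y)=\{v: x(v)=-1,\ y(v)=1\},\qquad Z^+(x,y)=\{v:x(v)<y(v)\}.
\]
We call $Z(x,y)$ the \emph{slab} between $x$ and $y$. An edge crossing both $x$ and $y$ has no end in the slab.

\begin{observation}\label{obs:slab}
Let $x\le y$ be cuts with $Z=Z(x,y)\ne\emptyset$.
\begin{itemize}
\item[(i)] $Z$ is the positive side of a cut of order at most $|x|_H+|y|_H$. In particular, a vertex of $Z$ has at most $|x|_H+|y|_H$ neighbors outside $Z$.
\item[(ii)] Suppose that $Z^+(x,y)$ is partitioned into sets $U_1,U_2$, both meeting $Z$, and that no edge of $H$ joins $Z\cap U_i$ to $U_{3-i}$ for $i=1,2$. Then $Z\cap U_1$ and $Z\cap U_2$ are the positive sides of two cuts whose orders sum to at most $|x|_H+|y|_H$.
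\end{itemize}
\end{observation}

\begin{proof}
For (i), take the cut that is $1$ on $Z$, $0$ on the zeros of $x$ and $y$, and $-1$ elsewhere. For (ii), let $z_i$ be $1$ on $Z\cap U_i$, $0$ on $U_i\setminus Z$ and on the common zeros of $x$ and $y$, and $-1$ elsewhere. Counted with multiplicity, $z_1,z_2$ have as many zeros as $x,y$. In both parts, an edge crossing a new cut joins $Z$ to a vertex where $x=y=\pm1$. It therefore crosses $x$ or $y$, and in (ii) it crosses only one of $z_1,z_2$.
\end{proof}

A \emph{witness} for an edge $e$ is a cut crossed by $e$ and by no other edge of $H$; this is essentially the notion used in \cite{ckp}. If $e$ crosses a cut of order at most $q$, then $e$ has a witness with at most $q-1$ zeros. To obtain it, choose on every other crossing edge an end not on $e$ and give it the value $0$.

The next lemma uncrosses many witnesses at once. It combines random sampling of terminals, in the spirit of Chuzhoy and Khanna \cite{ck}, with the uncrossing of Gomory and Hu \cite{gh}.

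\begin{lemma}\label{lem:nested}
Let $q\ge1$, and let $W$ be a set of edges of $H$, each crossing a cut of order at most $q$. Then there are a set $W'\subseteq W$ with $|W'|\ge|W|/(3q^2)$ and cuts $x_e$ $(e\in W')$ of order at most $q$ such that the following hold.
\begin{itemize}
\item[(i)] Each $e\in W'$ crosses $x_e$, and every other cut $x_f$ takes the same nonzero value at the two ends of $e$.
\item[(ii)] Any two of the cuts are comparable or have disjoint positive sides.
\end{itemize}
\end{lemma}

\begin{proof}
Assume $W\neq\emptyset$, and fix for each $e\in W$ a witness with at most $q-1$ zeros. Put each vertex into a set $T$ independently with probability $1/q$. Let $W'$ consist of the edges $e\in W$ such that $T$ contains both ends of $e$ and no zero of its witness. Each edge qualifies with probability at least $q^{-2}(1-1/q)^{q-1}\ge1/(3q^2)$, so we may fix $T$ with $|W'|\ge|W|/(3q^2)$.

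The \emph{weight} of a cut is its order plus $q+1$ times the number of edges of $H[T]$ crossing it. Weights satisfy the analogue of \eqref{eq:sub}. Among the cuts that are crossed by $e\in W'$ and have no zero in $T$, let $\mathcal X_e$ be the set of those of minimum weight. This minimum is at most $2q+1$, as the witness shows. Hence every member of $\mathcal X_e$ has order at most $q$ and is crossed by no other edge of $H[T]$. So any choice of cuts $x_e\in\mathcal X_e$ satisfies (i).

Call cuts $x,y$ \emph{nested} if $x$ is comparable with $y$ or with $-y$. We choose pairwise nested cuts $x_e\in\mathcal X_e$ one at a time. For the next edge $f$, take $y\in\mathcal X_f$ nested with as many chosen cuts as possible, and suppose that $y$ is not nested with a chosen cut $x=x_e$. After changing signs, we may assume that $y=-1$ on the ends of $e$ and $x=-1$ on the ends of $f$. Then $e$ crosses $x\wedge(-y)$, and $f$ crosses $y'=(-x)\wedge y=-(x\vee(-y))$. Submodularity gives $y'\in\mathcal X_f$.

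The cut $y'$ is nested with $x$. Let $z$ be a chosen cut that is nested with $y$. After changing the sign of $z$, we have $z\le\tilde x$ for some $\tilde x\in\{x,-x\}$. Also $z$ is comparable with some $\tilde y\in\{y,-y\}$, and $z\le\tilde y$ since otherwise $\tilde y\le\tilde x$. If $(\tilde x,\tilde y)=(-x,y)$, then $z\le y'$; in the other cases $y'\le-z$. Thus $y'$ is nested with more chosen cuts than $y$, a contradiction.

Finally, fix $\rho\in T$ and change signs so that $x_e(\rho)=-1$ for all $e$. Then $x_e\ge-x_f$ is impossible, and (ii) follows.
\end{proof}

\begin{lemma}\label{lem:count}
Let $G$ be $K$-connected, let $1\le q<K$, let $A\subseteq E(G)$, and put $H=G-A$. Let $W$ be a set of edges of $H$, each crossing a cut of order at most $q$ in $H$.
\begin{itemize}
\item[(i)] If $K>2q$, then $|W|\le12q^2|A|/(K-2q)$.
\item[(ii)] If $L\ge1$ is an integer and $|W|>30q^2L|A|$, then there are cuts $c_0\le\dots\le c_L$ of order at most $q$ in $H$ such that each $Z(c_{i-1},c_i)$ is nonempty, each $Z(c_{i-1},c_{i+1})$ contains both ends of an edge of $W$, and $Z(c_0,c_L)$ contains no end of an edge of $A$.
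\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the family of cuts given by Lemma~\ref{lem:nested}. If $x_e<x_f$, then $Z(x_e,x_f)$ contains the negative end of $e$. If $x_e<x_f<x_h$, then $Z(x_e,x_h)$ contains both ends of $f$.

Two members above a common member are comparable, so $\mathcal F$ is a rooted forest whose leaves are its minimal members. Let it have $\ell$ leaves and $s$ members with exactly one child. Then $|\mathcal F|\le2\ell+s$. The positive sides of the leaves, and the slabs $Z(x,y)$ in which $x$ is the only child of $y$, are pairwise disjoint. Since $G$ is $K$-connected, the positive side of any cut $z$ meets at least $K-|z|_H$ edges of $A$.

(i) By Observation~\ref{obs:slab}(i), each of these $\ell+s$ sets meets at least $K-2q$ edges of $A$. So $|\mathcal F|\le2(\ell+s)\le4|A|/(K-2q)$. Now use $|W|\le3q^2|\mathcal F|$.

(ii) We have $\ell\le2|A|$. The members with exactly one child form at most $2\ell$ maximal paths. Divide each path into runs of $L$ consecutive members, leaving over fewer than $L$. A run and the child of its lowest member form a chain $c_0\le\dots\le c_L$, and the slabs $Z(c_0,c_L)$ of different runs are disjoint. If each of these slabs meets an edge of $A$, then there are at most $2|A|$ runs. Hence $s\le L(2|A|+2\ell)\le6L|A|$ and $|\mathcal F|\le10L|A|$, contrary to the assumption on $|W|$.
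\end{proof}

\section{$k$-removable bases of a matroid}\label{sec:bases}

Let $\mathcal C$ be a family of subsets of a finite set $E$ that contains $\emptyset$ and is closed under taking subsets. A set $A\subseteq E$ \emph{blocks} an element $e\in E\setminus A$ if there is $\sigma\subseteq A$ with $\sigma\in\mathcal C$ and $\sigma+e\notin\mathcal C$. The following lemma is in essence due to Aharoni and Berger \cite{ab}. We include a direct proof by the alternating tree method of Haxell \cite{haxell}.

\begin{lemma}\label{lem:exchange}
Let $M$ be a matroid on $E$ with no base in $\mathcal C$. Then there are sets $D,A\subseteq E$ such that $p:=\rk(E)-\rk(D)\ge1$, $|A|\le2(p-1)$, and $A$ blocks every element of $E\setminus(D\cup A)$.
\end{lemma}

\begin{proof}
A \emph{scheme} consists of a largest independent set $F$ in $\mathcal C$, distinct elements $f_1,\dots,f_n\notin F$ with $n\ge0$, and disjoint sets $B_1,\dots,B_n\subseteq F$, all nonempty except possibly $B_n$. With $U_i=B_1\cup\dots\cup B_i$, we require that
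\begin{itemize}
\item[(a)] $f_i\notin\cl(F\setminus U_{i-1})$ for every $i$, and
\item[(b)] $F_J:=(F\setminus\bigcup_{j\in J}B_j)\cup\{f_j:j\in J\}\in\mathcal C$ for every $J\subseteq\{1,\dots,n\}$.
\end{itemize}
Choose a scheme for which $(|B_1|,\dots,|B_n|,\infty)$ is lexicographically smallest.

Suppose that $n\ge1$ and $B_n=\emptyset$. Then $F+f_n\in\mathcal C$, so this set contains a circuit $C$, which meets $U_{n-1}$ by (a). Let $j$ be least with $C\cap B_j\ne\emptyset$, and take $e\in C\cap B_j$. Consider $F'=F-e+f_n$ with the elements $f_1,\dots,f_j$ and the sets $B_1,\dots,B_{j-1},B_j-e$. For $i\le j$, the sets $F'\setminus U_{i-1}$ and $F\setminus U_{i-1}$ have the same closure, so (a) holds. Also (b) holds, because $F'_J\subseteq F_{J\cup\{n\}}$. This is a smaller scheme, a contradiction.

So every $B_i$ is nonempty. Put $D=\cl(F\setminus U_n)$ and $A=U_n\cup\{f_1,\dots,f_n\}$. As $F$ is not a base, $p\ge|U_n|+1$, and hence $|A|\le2(p-1)$. Suppose that some $f\notin D\cup A$ is not blocked by $A$. Append $f_{n+1}=f$ and $B_{n+1}=F\setminus U_n$. For $J\subseteq\{1,\dots,n\}$, the set $F_J\setminus B_{n+1}$ is a subset of $A$ in $\mathcal C$, so it stays in $\mathcal C$ when $f$ is added. We again obtain a smaller scheme.
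\end{proof}

In the next two proofs, $\mathcal C$ is the family of $k$-removable sets. If $A$ blocks $e$ through $\sigma$, then $e$ crosses a cut of order $k$ in $G-\sigma$. This cut has order at most $k$ in $G-A$.

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Suppose that no base is $k$-removable, and take $D,A,p$ from Lemma~\ref{lem:exchange}. Lemma~\ref{lem:count}(i), with $q=k$ and $W=E(G)\setminus(D\cup A)$, gives
\[
|E(G)\setminus D|\le\Bigl(\frac{24k^2}{K-2k}+2\Bigr)(p-1).
\]
This is impossible, since each of the disjoint bases has at least $p$ elements outside $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Orient $G$ so that every out-degree is at least $\lfloor\delta(G)/2\rfloor$. At each vertex choose $t$ disjoint \emph{classes} of $200k^2$ outgoing edges. Let $M$ be the partition matroid whose bases consist of one edge from each class. It suffices to find a $k$-removable base.

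If there is none, take $D,A,p$ from Lemma~\ref{lem:exchange}. Exactly $p$ classes are disjoint from $D$. Add one edge of each of them to $A$, so that now $|A|<3p$, and let $W$ be the set of edges of these classes outside $A$. Then $|W|\ge(200k^2-3)p>60k^2|A|$. Lemma~\ref{lem:count}(ii), with $q=k$ and $L=2$, gives an edge of $W$ that shares no end with an edge of $A$. But its class contains an edge of $A$ with the same tail.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Below connectivity $2k+1$, the long chains of Lemma~\ref{lem:count}(ii) do occur, and a few deleted edges crossing a whole chain can block every edge along it. We prevent this by requiring such edges to leave one unit of connectivity unused. The new requirement only blocks edges that pass over a slab, and we show that along a long chain some useful edge does not do so.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
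Put
\[
q=k+1,\qquad m=32q+14,\qquad L=m^{3q+1},\qquad g=g(k)=120q^2L+4 .
\]
Let $G$ be $(k+2)$-connected and $tg$-edge-connected. Note that $\delta(G)\ge5q$. Call a set $F\subseteq E(G)$ \emph{safe} if it is $k$-removable and has no subset $\sigma$ with the following property:
\begin{quote}
$(*)$\quad there are cuts $x\le x'$ with $Z(x,x')\ne\emptyset$, both crossed by every edge of $\sigma$ and both of order at most $k$ in $G-\sigma$.
\end{quote}
The empty set is safe, and so are subsets of safe sets. Let $M$ be the union of $t$ copies of the cycle matroid of $G$. Its bases are the unions of $t$ edge-disjoint spanning trees. Suppose for a contradiction that no base is safe, and apply Lemma~\ref{lem:exchange} to the family of safe sets, obtaining $D,A,p$.

For a partition $\mathcal P$ of $V(G)$, let $E_{\mathcal P}$ be the set of edges joining different parts. By the rank formula for this matroid (see \cite[Chapter 51]{schrijver}), there is a partition $\mathcal P$ with $\rk(D)=t(|V(G)|-|\mathcal P|)+|D\cap E_{\mathcal P}|$. Thus $p=t(|\mathcal P|-1)-|D\cap E_{\mathcal P}|$, and in particular $|\mathcal P|\ge2$. Add the edges of $D\cap E_{\mathcal P}$ to $A$. Then $|A|<2t|\mathcal P|$, and $A$ blocks every edge of $W:=E_{\mathcal P}\setminus A$. Put $H=G-A$.

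Let $e\in W$. Since $e$ is blocked, there are a safe set $\sigma\subseteq A$ and cuts $x\le x'$, both crossed by every edge of $\sigma+e$, such that one of the following holds:
\begin{itemize}
\item[(I)] $x=x'$ and $|x|_{G-\sigma}=k$;
\item[(II)] $Z(x,x')\ne\emptyset$, and both cuts have order at most $k+1$ in $G-\sigma$.
\end{itemize}
We call $(\sigma,x,x')$ a \emph{certificate} for $e$. Both cuts have order at most $q$ in $H$. Moreover,
\[
|W|\ge\tfrac12tg|\mathcal P|-2t|\mathcal P|=60q^2Lt|\mathcal P|>30q^2L|A|.
\]
So Lemma~\ref{lem:count}(ii) gives a chain $c_0\le\dots\le c_L$. We first make it homogeneous, as is customary for linear decompositions (compare \cite{bkmm}).

\begin{claim}\label{clm:chain}
There are cuts $d_0\le\dots\le d_m$ of order at most $q$ in $H$ such that the following hold, where $\Omega=Z(d_0,d_m)$.
\begin{itemize}
\item[(i)] No edge of $A$ has an end in $\Omega$. Each $Z(d_{i-1},d_i)$ is nonempty, and each $Z(d_{i-1},d_{i+1})$ contains both ends of an edge of $W$.
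\item[(ii)] A vertex that is a zero of two consecutive cuts is a zero of all of them. An edge of $H$ that crosses two consecutive cuts crosses all of them.
\item[(iii)] A common zero of all the cuts that has a neighbor in $\Omega$ has one in every $Z(d_{i-1},d_i)$.
\item[(iv)] The minimum of $|x|_H$ over $d_0\le x\le d_m$ is attained between $d_{i-1}$ and $d_i$ for every $i$.
\end{itemize}
\end{claim}

\begin{proof}
To a subchain $c_i\le\dots\le c_j$ of consecutive cuts we assign three numbers. The first counts the common zeros of its cuts and the edges of $H$ crossing all of them. The second counts the common zeros with no neighbor in $Z(c_i,c_j)$. The third is the minimum of $|x|_H$ over $c_i\le x\le c_j$. Each number lies in $\{0,\dots,q\}$, and none decreases when we pass to a subchain.

Divide the chain into $m$ subchains of equal length, with consecutive ones sharing an end cut. If one of the numbers increases on one of them, pass to that subchain and repeat. This happens at most $3q$ times. We therefore reach a chain of length at least $m$ whose $m$ subchains all have the same three numbers as the chain itself. Their end cuts are as required.
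\end{proof}

By (i), every cut whose positive side lies in $\Omega$ has the same order in $H$ as in $G$. Hence
\begin{equation}\label{eq:big}
|z|_H\ge q+1\quad\text{for every cut $z$ with positive side in $\Omega$.}
\end{equation}

Call the common zeros of $d_0,\dots,d_m$ \emph{hubs}, and call a hub \emph{active} if it has a neighbor in $\Omega$. For any other vertex $v$, define $\pos(v)=i$ if $v\in Z(d_{i-1},d_i)$, and $\pos(v)=i+\frac12$ if $d_i(v)=0$. Put $\pos(v)=0$ if $d_0(v)=1$, and $\pos(v)=m+1$ if $d_m(v)=-1$. Thus $Z(d_i,d_j)$ consists of the non-hubs with position in $[i+1,j]$. Adjacent non-hubs, at least one of which is in $\Omega$, have positions differing by at most $2$. Otherwise their edge would cross two consecutive cuts, hence both $d_0$ and $d_m$ by (ii), and it would have no end in $\Omega$.

Let $\mathcal L$ be the set of cuts $x$ with $d_0\le x\le d_m$ and $|x|_H$ minimum. By \eqref{eq:sub}, $\mathcal L$ is closed under $\wedge$ and $\vee$. Put $a=16q+5$ and $b=a+4$. By (iv), we can fix $y,y'\in\mathcal L$ with
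\[
d_a\le y\le d_{a+1}\le d_{a+3}\le y'\le d_b .
\]
By (i), $Z(y,y')$ contains both ends of an edge of $W$, so it meets at least two parts of $\mathcal P$.

\begin{claim}\label{clm:jump}
Every edge $e\in W$ with an end in $Z(y,y')$ crosses two cuts $s\le s'$ in $\mathcal L$ with $Z(s,s')\ne\emptyset$.
\end{claim}

\begin{proof}
Let $(\sigma,x,x')$ be a certificate for $e$. \emph{Mark} every non-hub that is a zero of $x$ or $x'$, or is an end of an edge of $H$ crossing $x$ or $x'$. At most $4q$ vertices are marked. So there are $i\in\{0,4,\dots,16q\}$ and $j\in\{b+2,b+6,\dots,b+2+16q\}$ such that $Z^+(d_i,d_{i+3})$ and $Z^+(d_j,d_{j+3})$ contain no marked vertex. Put
\[
\Lambda=Z(d_i,d_{i+3}),\qquad R=Z(d_j,d_{j+3}),\qquad I=\{v: i+3<\pos(v)<j+1\}.
\]
Then $Z(y,y')\subseteq I\subseteq\Omega$. Every vertex of $N(I)$ lies in $\Lambda\cup R$ or is an active hub, and every end of $e$ lies in $I$ or is an active hub.

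Partition $Z^+(d_i,d_{i+3})$ according to the sign of $x$. No edge of $H$ joins the two classes. By Observation~\ref{obs:slab}(ii) and \eqref{eq:big}, they cannot both meet $\Lambda$. So $x$ is constant and nonzero on $\Lambda$, and likewise on $R$. An active hub has unmarked neighbors in both $\Lambda$ and $R$, so its value under $x$ is opposite to neither of these two constants.

Suppose that the two constants are equal, say to $-1$. Then $x\le0$ on the active hubs, so the positive end of $e$ lies in $I$. Let $z$ equal $x$ on $I$ and on the active hubs, and $-1$ elsewhere. Then $z$ is a cut with positive side in $I$ and $|z|_H\le|x|_H\le q$, contradicting \eqref{eq:big}. Hence the two constants are opposite. It follows that $x=0$ on the active hubs and that both ends of $e$ lie in $I$.

The same holds for $x'$. As $x\le x'$, the two cuts agree on $\Lambda\cup R$. Replacing $(x,x')$ by $(-x',-x)$ if necessary, we may assume that both are $1$ on $\Lambda$ and $-1$ on $R$. Now $x,x',y,y'$ all agree on $N(I)$, and $y,y'$ agree everywhere outside $I$.

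Write $[u|v]$ for the map that equals $u$ on $I$ and $v$ outside $I$. Since $x$ and $y$ agree on $N(I)$,
\[
\bigl|[y|x]\bigr|_H+\bigl|[x|y]\bigr|_H=|x|_H+|y|_H .
\]
No edge of $A$ meets $I$, so changing a map on $I$ changes its orders in $H$ and in $G-\sigma$ by the same amount. Also $d_0\le[x|y]\le d_m$, because $I\subseteq\Omega$. Therefore
\begin{equation}\label{eq:swap}
\bigl|[y|x]\bigr|_{G-\sigma}=|x|_{G-\sigma}-\Bigl(\bigl|[x|y]\bigr|_H-|y|_H\Bigr)\le|x|_{G-\sigma}\le k+1 .
\end{equation}
The same calculation applies with $y'$ in place of $y$, and $[x|y']=[x|y]$. So the cuts $[y|x]\le[y'|x]$ have the same order in $G-\sigma$. Their slab is nonempty, and every edge of $\sigma$ crosses both. Since $\sigma$ is safe, their common order is at least $k+1$, and equality holds throughout \eqref{eq:swap}. Thus case (I) does not occur, and $s:=[x|y]\in\mathcal L$. In the same way, $s':=[x'|y]\in\mathcal L$ and $\bigl|[y'|x']\bigr|_{G-\sigma}=k+1$.

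The edge $e$ crosses $s\le s'$, and $Z(s,s')=Z(x,x')\cap I$. Suppose that this set is empty. By (II), the slab between $[y|x]$ and $[y'|x']$ then has vertices both inside and outside $I$. These two cuts agree on $N(I)$. Hence Observation~\ref{obs:slab}(ii) applies in $G-\sigma$, with the partition into vertices inside and outside $I$. It gives two cuts with positive sides in that slab and with orders summing to at most $2k+2$. No edge of $\sigma$ meets the slab, so these are also their orders in $G$. This contradicts the $(k+2)$-connectedness of $G$.
\end{proof}

It remains to show that Claim~\ref{clm:jump} cannot hold. We first note that for $x,x'\in\mathcal L$,
\begin{equation}\label{eq:nocross}
\text{the pair $(x(v),x'(v))$ does not take both values $(1,-1)$ and $(-1,1)$.}
\end{equation}
Otherwise $x\wedge(-x')$ and $(-x)\wedge x'$ would be cuts with positive sides in $\Omega$. Their orders in $H$ sum to at most $2q$ by \eqref{eq:sub}, contradicting \eqref{eq:big}.

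Choose $z,z'\in\mathcal L$ with $y\le z\le z'\le y'$ such that $Z=Z(z,z')$ meets at least two parts of $\mathcal P$, and subject to this with $\sum_v(z'(v)-z(v))$ minimum.

\begin{claim}\label{clm:large}
Every part of $\mathcal P$ that meets $Z$ contains more than $q$ vertices of $Z$.
\end{claim}

\begin{proof}
Let $w\in Z$. Every edge from $w$ to another part belongs to $W$, so it crosses a member of $\mathcal L$ by Claim~\ref{clm:jump}. It therefore crosses the meet of all members of $\mathcal L$ that are positive at $w$, or the join of all members that are negative at $w$. So there are at most $2q$ such edges. By Observation~\ref{obs:slab}(i), $w$ has at most $2q$ neighbors outside $Z$. Hence $w$ has at least $\delta(G)-4q\ge q$ neighbors in $Z$ in its own part.
\end{proof}

Partition $Z^+(z,z')$ into its intersection with one part meeting $Z$ and the remainder. By Observation~\ref{obs:slab}(ii) and \eqref{eq:big}, there is an edge $uv\in W$ with $u\in Z$ and $z(v)<z'(v)$. Take $s\le s'$ for $uv$ from Claim~\ref{clm:jump}, and put $Z'=Z(s,s')$. As $Z'$ is a nonempty subset of $\Omega$, Observation~\ref{obs:slab}(i) gives $|Z'|>\delta(G)-2q>2q$.

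The rest of the argument is symmetric under negating all cuts, so assume that $s(u)=s'(u)=1$ and $s(v)=s'(v)=-1$. The cuts
\[
r=(s\vee z)\wedge z'\qquad\text{and}\qquad r'=(s'\vee z)\wedge z'
\]
belong to $\mathcal L$ and lie between $z$ and $z'$. We have $r\ne z$ since $r(u)=1$, and $r'\ne z'$ since $r'(v)=z(v)$. By the choice of $z,z'$, each of the sets
\[
Z(z,r')=\{w\in Z:s'(w)=1\}\qquad\text{and}\qquad Z(r,z')=\{w\in Z:s(w)=-1\}
\]
lies within one part of $\mathcal P$. The first contains $u$. By Claim~\ref{clm:large}, there is a vertex $w\in Z$ outside the part of $u$ with $s'(w)\ne0$. Then $s'(w)=-1$, and so $s(w)=-1$. Hence the two sets lie in different parts. Both contain $Z\cap Z'$, so $Z\cap Z'=\emptyset$.

Since $(s(u),z(u))=(1,-1)$, we have $z\le0$ on $Z'$ by \eqref{eq:nocross}. Since $(s'(w),z'(w))=(-1,1)$, we likewise have $z'\ge0$ on $Z'$. As $Z'$ avoids $Z$, every vertex of $Z'$ is a zero of $z$ or of $z'$. Thus $|Z'|\le2q$, a contradiction. So some base of $M$ is safe, and in particular $k$-removable.
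\end{proof}

\section{Concluding remarks}\label{sec:concluding}

We now show that the vertex-connectivity cannot be lowered in any of our three theorems. For Theorem~\ref{thm:degree}, take many large cliques that share $k-1$ vertices and are otherwise disjoint, and join a new vertex $h$ to one unshared vertex of each. This graph is $k$-connected and has large minimum degree, but no edge at $h$ is $k$-removable.

\begin{observation}\label{obs:sharp1}
For all $k\ge4$ and $\lambda\ge k+1$, some $(k+1)$-connected and $\lambda$-edge-connected graph has no $k$-removable spanning tree.
\end{observation}

\begin{proof}
Take disjoint cliques $Q_0$ and $Q^j_i$ $(1\le j\le\lambda,\ 1\le i\le2\lambda)$, each of order $2k\lambda$, and put $Q^j_0=Q_0$. Join $Q^j_{i-1}$ to $Q^j_i$ by a matching, called \emph{link} $(j,i)$, with $k-1$ edges if $i\in\{1,2\lambda\}$ and with $k-2$ edges otherwise. Add a vertex $r$ adjacent to all of $Q^j_i$ for every $j$ and every even $i\ge0$. For each $j$, add a vertex $b_j$ adjacent to all of $Q^j_i$ for every odd $i$. Finally, add a vertex $h$ adjacent to one vertex $v_j$ of each $Q^j_{2\lambda}$. Choose all link edges pairwise disjoint and avoiding the vertices $v_j$.

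Let $R$ and $B_j$ be the closed neighborhoods of $r$ and $b_j$. An edge cut with fewer than $\lambda$ edges splits none of these sets. Each $B_j$, and also $h$, sends at least $\lambda$ edges to $R$. So the graph is $\lambda$-edge-connected.

Delete a set $S$ of at most $k$ vertices, and call a link \emph{broken} if $S$ meets all its edges. If two links are broken, then $k=4$ and $S$ consists of ends of these two links. In that case $R-S$ and all $B_j-S$ are connected and are joined by unbroken links. If only link $(j,i)$ is broken, its two sides are joined through $r$, through a path $v_jhv_{j'}$, and, when $1<i<2\lambda$, through $b_j$. The remaining vertices of $S$ are too few to meet all these disjoint connections. So in every case the remainders of the cliques lie in one component. Each of $r,b_j,h$ has more than $k$ neighbors in the cliques, and hence the graph is $(k+1)$-connected.

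A spanning tree $T$ contains some edge $hv_j$. It also contains an edge leaving $B_j$, which lies in some link $(j,i)$. Let $x$ be $1$ on $Q^j_i\cup\dots\cup Q^j_{2\lambda}$ and $0$ at $r$. Let $x(b_j)$ be $1$, $0$ or $-1$ according as $i=1$, $1<i<2\lambda$ or $i=2\lambda$, and let $x=-1$ elsewhere. This cut has order $k+1$, and two edges of $T$ cross it. So $T$ is not $k$-removable.
\end{proof}

The next example uses nested intervals, an idea familiar from lower bounds in scheduling and load balancing.

\begin{observation}\label{obs:sharp2}
For all $k\ge1$ and $s\ge2$, there are a $2k$-connected graph $G$ and a matroid on $E(G)$ that has $s$ disjoint bases but no $k$-removable base.
\end{observation}

\begin{proof}
Put $n=s^{k+1}$ and take disjoint large cliques $Q_0,\dots,Q_n$. For $0\le\ell\le k+1$, divide $[0,n]$ into $s^\ell$ equal intervals, said to be of \emph{level} $\ell$. For each interval $J=[i,j]$ of level at least $1$, add an edge $e_J$ between $Q_i$ and $Q_j$. If $J$ has level $k+1$, add $k-1$ further such edges. Choose all added edges pairwise disjoint.

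Consecutive cliques are joined by $k$ edges, and for $1\le i\le n$ exactly $2k$ edges join $Q_0\cup\dots\cup Q_{i-1}$ to the rest. So every bipartition of the set of cliques is crossed by at least $2k$ disjoint edges, and $G$ is $2k$-connected.

For each interval of level at most $k$, let the edges $e_J$ of its $s$ subintervals of the next level form a class. Let the bases consist of one edge from each class. Every base contains edges $e_{J_1},\dots,e_{J_{k+1}}$ with $J_1\supset\dots\supset J_{k+1}=[i-1,i]$. After their deletion, only $k-1$ edges join $Q_0\cup\dots\cup Q_{i-1}$ to the rest.
\end{proof}

The classes in this example together form a matching. So $2k+1$ is also the exact threshold for finding a $k$-removable matching that takes one edge from each of many prescribed large submatchings of a given matching. Table~\ref{tab} collects our results.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|c|c}
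\hline
removed set & further hypothesis & connectivity & sharp for\\
\hline\hline
an edge at every vertex & minimum degree $O(k^2)$ & $k+1$ & $k\ge1$\\
a spanning tree & edge-connectivity $g(k)$ & $k+2$ & $k\ge4$\\
a base of a matroid & $O(k^2)$ disjoint bases & $2k+1$ & $k\ge1$\\
\hline
\end{tabular}
\caption{Vertex-connectivity needed for a $k$-removable set of each type.}
\label{tab}
\end{table}

Our results do not determine Kriesell's function $f(k)$, and our bound on $g(k)$ is presumably far too large. The edge-connectivity hypothesis cannot simply be dropped: a $3$-connected cubic graph on more than four vertices has too few edges for two edge-disjoint spanning trees. Theorem~\ref{thm:main} nevertheless suggests that $f(k)=k+O(1)$, which we leave open. By Observation~\ref{obs:sharp2}, a proof would have to use more about spanning trees than the existence of many disjoint ones in an abstract matroid.

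\end{document}
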